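\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\WS}{\mathcal{S}}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{The Critical Penalty of Inexact ADMM for Distributed Nash Equilibrium Seeking under Partial-Decision Information}
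\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the penalty must be in the inexact-ADMM algorithm of Salehisadaghiani, Shi and Pavel for Nash equilibrium seeking over a network. For a $\mu$-strongly monotone, $\theta$-Lipschitz game, their theorem requires a penalty of order $\theta^2/(\mu\lambda_2)$, where $\lambda_2$ is the algebraic connectivity of the graph. We show that on every connected graph, and for all $\theta/\mu\ge25$, the critical penalty has order $\theta r$, where $r\le2/\lambda_2$ is the largest effective resistance between two players. In particular, it does not grow as $\mu\to0$. Above $6\theta r$ the unmodified algorithm converges linearly once the sum of its proximal weights is large enough. Below $\theta r/200$ it can oscillate forever with arbitrarily large proximal weights. For ill-conditioned games, a suitable tuning gives the rate of centralized gradient play, up to a constant in the exponent that does not depend on the network.
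\end{abstract}

\section{Introduction}

We study the computation of a Nash equilibrium (NE) by $N$ players who can talk only to their neighbours in a graph. Player $i$ faces the problem
\begin{equation}\label{game}
\underset{x_i\in\Omega_i}{\text{minimize}}\quad J_i(x_i,x_{-i}),\qquad i=1,\dots,N,
\end{equation}
but does not observe the decisions $x_{-i}$ of its opponents. Networked Cournot competition and rate control in ad-hoc networks are typical instances of this \emph{partial-decision information} setting. Each player then keeps an estimate of the whole action profile, and the estimates must be brought to agreement while the actions are being updated. The early algorithms of \citet{KNS16} and \citet{SP16} achieve this with diminishing step-sizes.

\citet{SSP19} obtained convergence with fixed step-sizes from an inexact \emph{Alternating Direction Method of Multipliers} (ADMM). Their algorithm has a penalty $c>0$ on the consensus constraints, an extra penalty $c_0$, and proximal weights $\beta_i>0$. Suppose that the pseudo-gradient is $\mu$-strongly monotone and $\theta$-Lipschitz, that its extension to the space of estimates is $\theta'$-Lipschitz, and let $L$ be the Laplacian of the graph. Their Theorem~1 states that the algorithm converges for all sufficiently large $\beta_i$, provided that
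\begin{equation}\label{cmin}
c_0>c_{\min}:=\frac1{\lambda_2(L)}\Big(\frac{(\theta+\theta')^2}{4\mu}+\theta'\Big).
\end{equation}
The accompanying rate is $o(1/k)$ for the squared residuals.

In convex optimization, ADMM converges for every positive penalty \citep{Boyd11}. By contrast, $c_{\min}$ grows with the condition number $\kappa:=\theta/\mu$ and with $1/\lambda_2(L)$. This slows the method down, because its step-sizes are smaller than the inverse of the penalty. \emph{In this paper we ask whether a condition on the penalty is needed in a game, and what its correct order is.} The answer involves the largest effective resistance $r$ between two nodes of the graph.
\begin{itemize}
\item If $c+2c_0\ge6\theta r$, the algorithm converges linearly as soon as $\sum_i\beta_i$ is large enough (Theorem~\ref{thm:main}). This threshold is free of $\mu$, and $c_0=0$ is allowed.
\item If $c+c_0\le\theta r/200$ and $\kappa\ge25$, then on every connected graph there is a game for which the algorithm fails with arbitrarily large $\beta_i$ (Theorem~\ref{thm:lower}).
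\item With tuned parameters the squared error decays like $e^{-k/T}$, where $T=O(\kappa^2+\kappa\tau+\kappa^{5/3}\tau^{2/3})$ and $\tau$ is $r$ times the number of edges. For $\kappa\ge\tau^2$ this is $T=O(\kappa^2)$, whatever the network (Corollary~\ref{cor:rate}).
\end{itemize}
Thus \eqref{cmin} overestimates the critical penalty by a factor of order $\kappa/(r\lambda_2(L))$. This factor is at least $\kappa/2$. It has order $\kappa N$ on a cycle and $\kappa N/\log N$ on a square grid.

\medskip\noindent\emph{\textbf{Related Works.}}
The case $c_0=0$ was treated by \citet{SP17} and \citet{ShiP17} under a cocoercivity assumption in the space of estimates, which does not follow from strong monotonicity of the game. \citet{JSX26} analyse a relaxed variant for games with shared constraints, also without $c_0$. In the absence of relaxation and shared constraints, their condition is $c>3N\theta^2/(\mu\lambda_2(L))$, and their rate is $O(1/k)$.

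Condition \eqref{cmin} makes an augmented mapping monotone with respect to the consensus subspace. The same device underlies much of the work on fixed gains and step-sizes, e.g.\ \citet{GP19}, \citet{TSN21} and \citet{BBG22}. \citet{DPG19} avoid choosing the gain in advance by letting it grow adaptively in continuous time. Remark~\ref{rem:restricted} shows that restricted monotonicity cannot give a threshold independent of $\mu$.

Linear rates are known for several other schemes with one exchange of estimates per iteration, see \citet{TSN21}, \citet{BG21} and \citet{BBG22}. The best bound we know for gradient-type schemes of this kind is due to \citet{TN23,TN25}. It is $T=O(N^2\kappa_1^2)$, with a constant that depends on the spectral gap. Here $\kappa_1$ is the largest Lipschitz constant of one player's gradient divided by $\mu$, so that $\kappa^2\le N\kappa_1^2$. For $\kappa\ge\tau^2$ our bound is smaller by a factor of order at least $N$. Their result needs only restricted strong monotonicity of the game, whereas ours uses strong monotonicity on the action set.

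Our proofs draw on classical tools. Testing a monotone map against averages of past iterates is the idea of the multipliers of \citet{ZF68}. Exponentially weighted estimates were used for optimization algorithms by \citet{LRP16} and \citet{NOS17}. The counterexample relies on averaging \citep{SVM07} and on describing functions \citep{Khalil02}.

\medskip
Section~2 states the problem and Section~3 recalls the algorithm. Section~4 proves linear convergence. Section~5 shows that the condition on the penalty is necessary up to a constant, and Section~6 concludes. Auxiliary proofs are in the appendices.

\subsection{Notations and Background}

Norms are Euclidean, $\one\in\R^N$ is the vector of ones, and $e_i$ is the $i$-th unit vector. For a stacked vector $X=[X^i]_{i=1}^N\in\R^{Nn}$ and an $N\times N$ matrix $P$, we abbreviate $(P\otimes I_n)X$ to $PX$. If $P\succeq0$, then $\|X\|_P^2:=X^TPX$. For a sequence, $\Delta X(k):=X(k)-X(k-1)$, and
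\begin{equation}\label{polar}
X^TP\,\Delta X=\tfrac12\Delta\|X\|_P^2+\tfrac12\|\Delta X\|_P^2 .
\end{equation}
The projection onto a closed convex set $\Omega$ is $T_\Omega$, and its normal cone at $x$ is $N_\Omega(x)$.

For a connected undirected graph with edge set $E$, let $N_i$ be the set of neighbours of node $i$, let $\mathbb D=\diag(|N_i|)$, and let $L$ be the Laplacian. Then $0\preceq L\preceq2\mathbb D$, and $\lambda_2(L)$ denotes the smallest positive eigenvalue. The \emph{effective resistances} and their maximum are
\[
r_{ij}:=(e_i-e_j)^TL^\dagger(e_i-e_j),\qquad r:=\max_{i,j}r_{ij},
\]
where $L^\dagger$ is the pseudo-inverse. Clearly $r\le2/\lambda_2(L)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dirichlet}
|v(i)-v(j)|^2\le r_{ij}\,v^TLv\qquad\forall v\in\R^N .
\end{equation}
Equality holds if $v$ is harmonic outside $\{i,j\}$, that is, if $Lv$ vanishes there. The largest commute time of the random walk on the graph is $2\tau$, where $\tau:=|E|r$. On cycles, square grids and cubic grids, $r$ has order $N$, $\log N$ and $1$ \citep{Chandra96}, while $1/\lambda_2(L)$ has order $N^2$, $N$ and $N^{2/3}$.

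\section{Problem Statement}

Let $V=\{1,\dots,N\}$, $N\ge2$, be the set of players in \eqref{game}. Player $i$ chooses $x_i\in\Omega_i\subseteq\R^{n_i}$. Put $n=\sum_in_i$ and $\Omega=\prod_i\Omega_i$.

\begin{assumption}\label{as:convex}
Each $\Omega_i$ is non-empty, closed and convex. Each $J_i:\R^n\to\R$ is convex and continuously differentiable in $x_i$.
\end{assumption}

The \emph{pseudo-gradient} of the game is $F(x):=[F_i(x)]_{i\in V}$, where $F_i:=\nabla_{x_i}J_i$.

\begin{assumption}\label{as:mono}
$F$ is $\theta$-Lipschitz on $\R^n$, and $(x-y)^T(F(x)-F(y))\ge\mu\|x-y\|^2$ for all $x,y\in\Omega$, where $0<\mu\le\theta$.
\end{assumption}

A point $x^*$ is a NE if and only if $0\in F(x^*)+N_\Omega(x^*)$. Under these assumptions there is exactly one such point \citep[Proposition~1.4.2 and Theorem~2.3.3]{FP03}. Player $i$ knows $J_i$ and $\Omega_i$, and exchanges messages with its neighbours in a communication graph $G_c(V,E)$.

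\begin{assumption}\label{as:graph}
The graph $G_c$ is connected and undirected.
\end{assumption}

These assumptions are weaker than those of \citet{SSP19}, where actions are scalar, action sets are compact, and $F$ is strongly monotone on the whole space.

\section{Distributed Inexact-ADMM Algorithm}

Player $i$ stores an estimate $x^i\in\R^n$ of the action profile, whose block $x^i_i$ is its own action, and a dual variable $w^i\in\R^n$. Given $c>0$, $c_0\ge0$ and $\beta_i>0$, put
\[
\bar c:=c+c_0,\qquad\hat c:=c+2c_0,\qquad\alpha_i:=\beta_i+2\bar c|N_i|,\qquad a:=\sum_{i\in V}\alpha_i .
\]
The following is Algorithm~1 of \citet{SSP19}, with terms regrouped so that $1/\alpha_i$ appears as the step-size of player $i$.

\medskip\noindent\hrulefill\par
\noindent\textbf{Algorithm 1} (Inexact ADMM). Start from $x^i(0)\in\R^n$ with $x^i_i(0)\in\Omega_i$, and $w^i(0)=0$. For $k=1,2,\dots$, each player $i\in V$ computes
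\begin{align*}
o^i(k)&=\textstyle\sum_{j\in N_i}\big(x^i(k-1)-x^j(k-1)\big),\\
w^i(k)&=w^i(k-1)+c\,o^i(k),\\
x^i_i(k)&=T_{\Omega_i}\Big\{x^i_i(k-1)-\alpha_i^{-1}\big[F_i(x^i(k-1))+w^i_i(k)+\bar c\,o^i_i(k)\big]\Big\},\\
x^i_{-i}(k)&=x^i_{-i}(k-1)-\alpha_i^{-1}\big[w^i_{-i}(k)+\bar c\,o^i_{-i}(k)\big].
\end{align*}
\noindent\hrulefill\par\medskip

\begin{definition}
Fix $G_c$, $\mu$ and $\theta$. A pair $(c,c_0)$ is \emph{admissible} if there is $\beta_0$ such that, whenever all $\beta_i\ge\beta_0$, Algorithm~1 converges to the NE for every game satisfying Assumptions~\ref{as:convex} and~\ref{as:mono} and every initial estimate.
\end{definition}

Let $\bx=[x^i]_{i\in V}$ and $\bw=[w^i]_{i\in V}$. The \emph{extended pseudo-gradient} is $\bF(\bx):=[F_i(x^i)]_{i\in V}$. Let $\bR$ be the $Nn\times n$ matrix for which $\bR^T\bx=[x^i_i]_{i\in V}$. Define
\[
\A:=\diag(\alpha_i),\qquad M:=\A-\bar cL=\diag(\beta_i)+\bar c\,(2\mathbb D-L).
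\]
Then $0\prec M\preceq\A$ and $M\one=\A\one$. The next result writes the algorithm as a linear system driven by a monotone term and an error.

\begin{proposition}\label{prop:vector}
Let $y(k):=\bR^T\bx(k)\in\Omega$ be the action profile, and let $\bq(k):=\sum_{t=0}^k(\bx(t)-\one\otimes y(t))$. For every $k\ge1$ there is $\xi(k)\in N_\Omega(y(k))$ such that
\begin{equation}\label{vector}
M\Delta\bx(k)+cL\bq(k)+c_0L\bx(k)+\bR\big(g(k)+e(k)\big)=0,
\end{equation}
where $g(k):=F(y(k))+\xi(k)$ and $e(k):=\bF(\bx(k-1))-F(y(k))$.
\end{proposition}

\begin{proof}
The optimality condition of the projection gives $\xi(k)\in N_\Omega(y(k))$ with
\begin{equation}\label{raw}
\A\Delta\bx(k)+\bw(k)+\bar cL\bx(k-1)+\bR\big(\bF(\bx(k-1))+\xi(k)\big)=0 .
\end{equation}
Substitute $\bw(k)=cL\sum_{t<k}\bx(t)=cL\bq(k)-cL\bx(k)$ and $L\bx(k-1)=L\bx(k)-L\Delta\bx(k)$.
\end{proof}

\section{Convergence Analysis}

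For $X\in\R^{Nn}$ define its weighted mean and its disagreement by
\[
m(X):=\frac1a\sum_{i\in V}\alpha_iX^i,\qquad\delta(X):=\sqrt r\,\|X\|_L .
\]
The graph enters the analysis only through the following lemma.

\begin{lemma}\label{lem:res}
Let Assumptions~\ref{as:convex}--\ref{as:graph} hold. Let $X\in\R^{Nn}$, $Y=\bR^TX$ and $z\in\R^n$. Then:
\begin{enumerate}
\item[(a)] $\|X^i-Y\|\le\delta(X)$ for all $i$, and $\|m(X)-Y\|\le\delta(X)$;
\item[(b)] $\|X-\one\otimes z\|_M\le\sqrt a\,\big(\delta(X)+\|Y-z\|\big)$, and $\sqrt a\,\|m(X)\|\le\|X\|_M$;
\item[(c)] $\|\bF(X)-F(m(X))\|\le1.71\,\theta\,\delta(X)$.
\end{enumerate}
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{app:lemmas}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let Assumptions~\ref{as:convex}--\ref{as:graph} hold, and let $c>0$, $c_0\ge0$ and $\beta_i>0$ satisfy
\begin{gather}
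c+2c_0\ \ge\ 6\,\theta r,\label{cond1}\\
a\ \ge\ C\,\theta\max\Big\{\kappa,\ \frac{\hat c}{c},\ \frac{(\kappa\theta r)^2}{c\,\hat c}\Big\}.\label{cond2}
\end{gather}
Then for every initial estimate there is $C_0<\infty$ such that Algorithm~1 satisfies
\[
\|\bx(k)-\one\otimes x^*\|^2\le C_0\Big(1-\frac{\mu}{Ca}\Big)^k\qquad\forall k\ge0 .
\]
In particular, every pair $(c,c_0)$ satisfying \eqref{cond1} is admissible.
\end{theorem}

The usual energy estimate bounds the distance to $x^*$ by $\kappa$ times the disagreement. Feeding this back into the same estimate costs a factor $\kappa$ in the penalty. We avoid this loss by separating frequencies. The dual variable integrates the disagreement and so suppresses its slowly varying part. Only the rapidly varying part has to be damped by the penalty, and there plain monotonicity of $F+N_\Omega$ suffices.

We first fix some conventions. Let $\eta>0$ be a small absolute constant and take $C=2\eta^{-5}$. Until the end of the proof of Theorem~\ref{thm:main}, $O(\cdot)$ hides only absolute constants \emph{that do not depend on $\eta$}. The value of $\eta$ is chosen last. Put
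\[
\gamma:=\frac{\hat c}{2r},\qquad s:=\frac{\eta\theta}{a},\qquad\sigma:=\frac{\eta\mu}{8a},\qquad\rho:=1-\sigma,\qquad h:=\eta\sqrt{\frac{sc}{\gamma r}} .
\]
Conditions \eqref{cond1} and \eqref{cond2} give
\begin{equation}\label{par1}
\gamma\ge3\theta,\qquad\eta^5a\ge\max\Big\{\kappa\theta,\ \frac{\theta\gamma r}{c},\ \frac{\kappa^2\theta^3r}{c\gamma}\Big\}.
\end{equation}
Since $(ah)^2=\eta^3\theta ac/(\gamma r)$ and $c\le2\gamma r$, it follows that
\begin{equation}\label{par2}
ah\ge\frac\theta\eta,\qquad ah\ge\frac{\kappa\theta^2}{\eta\gamma},\qquad2\sigma\le h\le\eta .
\end{equation}

All sequences below vanish for $k<0$. For a horizon $K$ we write
\[
\WS[p]:=\sum_{k=0}^K\rho^{-k}p(k),\qquad\wn p^2:=\WS[\|p\|^2],\qquad\wn p_L^2:=\WS[\|p\|_L^2].
\]
The symbol $C_0$ denotes constants that may depend on all the data, but not on $K$. For a scalar sequence $p\ge0$,
\begin{equation}\label{shift}
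\WS[p(\cdot-1)]\le\rho^{-1}\WS[p],\qquad\text{and hence}\qquad\WS[\Delta p]\ge-\tfrac32\sigma\,\WS[p].
\end{equation}

The next lemma is a dissipation inequality for the linear part of \eqref{vector}. It will be used twice.

\begin{lemma}\label{lem:diss}
Under the hypotheses of Theorem~\ref{thm:main}, let the sequences $X,Q,U,f$ and $Y=\bR^TX$ satisfy, for all $k$,
\begin{equation}\label{lin}
M\Delta X+cLQ+c_0LX+\bR U=f,\qquad\Delta Q=X-\one\otimes Y,
\end{equation}
where $\sum_{k\ge0}\rho^{-k}\|f(k)\|^2<\infty$. Then, with $D(k):=\delta(X(k))$,
\[
\gamma\wn D^2+\frac a2\wn{\Delta m(X)}^2+\frac{sc}4\wn Q_L^2+\WS[Y^TU]
\le O(\eta)\big(\gamma\wn D^2+\theta\wn D\wn Y+\mu\wn Y^2\big)+C_0 .
\]
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{app:lemmas}.

\medskip
We define the slow part $\hat p$ and the fast part $\tilde p$ of a sequence $p$ by
\begin{equation}\label{filter}
\hat p(k):=(1-h)\hat p(k-1)+h\,p(k),\qquad\tilde p(k):=p(k)-\hat p(k-1).
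\end{equation}
Note that $\Delta\hat p=h\tilde p$. Both operations commute with $\Delta$ and with constant matrices.

\begin{lemma}\label{lem:filter}
Let $\sigma\le h<1$.
\begin{enumerate}
\item[(a)] $\wn{\tilde p}^2\le\wn p^2/(1-h)$.
\item[(b)] If $(p(k)-p(l))^T(u(k)-u(l))\ge0$ for all $k,l\in\mathbb Z$, then $\WS[\tilde p^T\tilde u]\ge0$.
\end{enumerate}
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{app:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation we may assume $x^*=0$. Then $0\in\Omega$, and the linear function $\psi(y):=F(0)^Ty$ is non-negative on $\Omega$. Set $\xi(0)=e(0)=0$ and $g(0)=F(y(0))$, and extend $\bx,\bq,y,g,e$ by zero to $k<0$. By Proposition~\ref{prop:vector}, $(X,Q,U)=(\bx,\bq,g+e)$ solves \eqref{lin} with an $f$ supported at $k=0$. Since $0\in F(0)+N_\Omega(0)$,
\begin{equation}\label{graph}
g(k)\in F(y(k))+N_\Omega(y(k))\qquad\forall k\in\mathbb Z .
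\end{equation}
Write $m(k)=m(\bx(k))$ and $\delta(k)=\delta(\bx(k))$. Inserting $F(m(k-1))$ and $F(m(k))$ into the definition of $e(k)$ and using Lemma~\ref{lem:res}, we get
\[
\|e(k)\|\le\theta\big(1.71\,\delta(k-1)+\|\Delta m(k)\|+\delta(k)\big).
\]
By \eqref{shift}, for small $\eta$,
\begin{equation}\label{err}
\wn e\le\theta\big(2.75\wn\delta+\wn{\Delta m}\big).
\end{equation}

\emph{Step 1: the disagreement controls the other variables.}
For $k\ge0$ we have $y^T\xi\ge0$, so $y^Tg\ge\mu\|y\|^2+\psi(y)$. Apply Lemma~\ref{lem:diss} and \eqref{err}. After absorbing the terms $O(\eta)\gamma\wn\delta^2$ and $O(\eta)\mu\wn y^2$ into the left-hand side,
\[
\frac\mu2\wn y^2+\frac a2\wn{\Delta m}^2+\frac{sc}4\wn\bq_L^2+\WS[\psi(y)]\le3\theta\wn y\wn\delta+\theta\wn y\wn{\Delta m}+C_0 .
\]
Now $3\theta\wn y\wn\delta\le\frac\mu4\wn y^2+9\kappa\theta\wn\delta^2$ and $\theta\wn y\wn{\Delta m}\le\frac a4\wn{\Delta m}^2+\frac{\theta^2}a\wn y^2$. Since $\theta^2/a\le\eta^5\mu$ by \eqref{par1},
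\begin{equation}\label{step1}
\mu\wn y^2+a\wn{\Delta m}^2+sc\wn\bq_L^2+\WS[\psi(y)]\le O(\kappa\theta)\wn\delta^2+C_0 .
\end{equation}

It suffices to show that $\wn\delta$ stays bounded as $K\to\infty$. Indeed, $\wn y$ is then bounded by \eqref{step1}, and Lemma~\ref{lem:res}(a) gives $\|\bx(k)\|^2\le C_0\rho^k$, where $\rho\le1-\mu/(Ca)$.

Suppose instead that $\wn\delta\to\infty$. Take $K$ so large that $\wn\delta>0$ and each of the finitely many constants $C_0$ in this proof is at most $\eta\theta\wn\delta^2$. Then \eqref{step1} and \eqref{par1} give $\wn{\Delta m}^2\le O(\eta^5)\wn\delta^2$. With \eqref{err} and $\sigma/s=1/(8\kappa)$ we obtain
\begin{equation}\label{cons}
\wn y\le O(\kappa)\wn\delta,\quad\wn e\le2.8\,\theta\wn\delta,\quad\sigma c\wn\bq_L^2\le O(\theta)\wn\delta^2,\quad\WS[\psi(y)]\le O(\kappa\theta)\wn\delta^2 .
\end{equation}

\emph{Step 2: the fast part of the actions.} We claim that
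\begin{equation}\label{step2}
\theta\wn{\tilde y}\le\big(\theta+O(\eta)\gamma\big)\wn\delta .
\end{equation}
The point $\hat y(k)$ is a convex combination of $0,y(0),\dots,y(k)$, so it lies in $\Omega$. Hence
\[
P:=\tfrac12\|\bx-\one\otimes\hat y\|_M^2+\tfrac c2\|\bq\|_L^2+\psi(\hat y)/h\ \ge\ 0 .
\]
Multiply the first equation in \eqref{lin} by $(\bx(k)-\one\otimes\hat y(k-1))^T$. Use \eqref{polar} and $L\bx=L\Delta\bq$, and discard non-negative terms on the left. This gives
\begin{multline}\label{test}
\tfrac12\|\bx(k)-\one\otimes\hat y(k-1)\|_M^2-\tfrac12\|\bx(k-1)-\one\otimes\hat y(k-1)\|_M^2\\
+\tfrac c2\Delta\|\bq\|_L^2+\tilde y^T(g+e)\le\bx^Tf,
\end{multline}
where omitted arguments equal $k$. On the right we used that $f$ is supported at $k=0$ and $\hat y(-1)=0$.

We have $\Delta\hat y=h\tilde y$ and $m-\hat y=(m-y)+(1-h)\tilde y$. Since $M\one=\A\one$, the first term of \eqref{test} equals
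\[
\tfrac12\|\bx-\one\otimes\hat y\|_M^2+ah\,(m-y)^T\tilde y+ah\big(1-\tfrac h2\big)\|\tilde y\|^2 .
\]
Moreover, $\tilde y^T\xi\ge0$ because $\hat y(k-1)\in\Omega$, and $\tilde y^TF(0)=\Delta\psi(\hat y)/h$. So $\tilde y^Tg\ge\Delta\psi(\hat y)/h-\theta\|\tilde y\|\|y\|$. Using also $\|m-y\|\le\delta$, we arrive at
\begin{equation}\label{DP}
\Delta P+ah\big(1-\tfrac h2\big)\|\tilde y\|^2\le\|\tilde y\|\big(ah\,\delta+\theta\|y\|+\|e\|\big)+\bx^Tf .
\end{equation}

To sum this inequality we need a bound on $\sigma\WS[P]$. Lemma~\ref{lem:res}(b) gives $\frac12\|\bx-\one\otimes\hat y\|_M^2\le a(\delta^2+\|\tilde y\|^2)$. By \eqref{filter} and \eqref{shift}, $\big(1-\frac{1-h}\rho\big)\WS[\psi(\hat y)]\le h\,\WS[\psi(y)]$. As $2\sigma\le h$, this yields $\WS[\psi(\hat y)]\le2\WS[\psi(y)]$. Finally, $\sigma a\le\theta$ and $\sigma\kappa\theta/h=\eta\theta^2/(8ah)\le\theta$. Together with \eqref{cons}, these bounds give
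\[
\sigma\WS[P]\le O(\theta)\big(\wn\delta^2+\wn{\tilde y}^2\big).
\]
Applying $\WS$ to \eqref{DP}, and using \eqref{shift} and \eqref{cons},
\[
ah\big(1-\tfrac h2\big)\wn{\tilde y}^2\le\big(ah+O(\kappa\theta)\big)\wn{\tilde y}\wn\delta+O(\theta)\big(\wn\delta^2+\wn{\tilde y}^2\big).
\]
Divide by $ah\wn\delta^2$. By \eqref{par2}, the ratio $t=\wn{\tilde y}/\wn\delta$ satisfies
\[
(1-O(\eta))\,t^2\le\big(1+O(\eta\gamma/\theta)\big)t+O(\eta).
\]
If $t\le1$, then \eqref{step2} holds. Otherwise we divide by $t$ and use $\gamma\ge\theta$ to get $t\le1+O(\eta\gamma/\theta)$, which is again \eqref{step2}.

\emph{Step 3: the fast part of the disagreement.}
The sequences $(\tilde\bx,\tilde\bq,\tilde g+\tilde e)$ solve \eqref{lin} with right-hand side $\tilde f$. Here $\|\tilde f(k)\|\le C_0(1-h)^k\le C_0\rho^k$, so Lemma~\ref{lem:diss} applies. Put $D(k):=\delta(\tilde\bx(k))$.

By \eqref{graph} and Lemma~\ref{lem:filter}(b), $\WS[\tilde y^T\tilde g]\ge0$. By Lemma~\ref{lem:filter}(a), applied to $e$, $L^{1/2}\bx$ and $y$, and by \eqref{cons},
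\[
\wn{\tilde e}\le(2.8+O(\eta))\,\theta\wn\delta,\qquad\wn D\le2\wn\delta,\qquad\mu\wn{\tilde y}\le2\mu\wn y\le O(\theta)\wn\delta .
\]
Therefore Lemma~\ref{lem:diss}, followed by \eqref{step2} and $\theta\le\gamma/3$, gives
\begin{equation}\label{step3}
\gamma\wn D^2+\frac{sc}4\wn{\tilde\bq}_L^2\le(2.8+O(\eta))\,\theta\wn\delta\wn{\tilde y}+O(\eta)\gamma\wn\delta^2\le\Big(\frac{14}{15}+O(\eta)\Big)\gamma\wn\delta^2 .
\end{equation}

\emph{Step 4: the slow part of the disagreement.}
From $L\bx=L\Delta\bq$ we get $L\hat\bx=L\Delta\hat\bq=hL\tilde\bq$. Since $\bx(k)=\tilde\bx(k)+\hat\bx(k-1)$,
\[
\delta(k)\le D(k)+h\sqrt r\,\|\tilde\bq(k-1)\|_L .
\]
By definition $h^2r=\eta^2sc/\gamma$. So \eqref{step3} and \eqref{shift} imply $\wn\delta\le\big(\sqrt{14/15}+O(\eta)\big)\wn\delta$. For a sufficiently small absolute $\eta$ this contradicts $\wn\delta>0$.
\end{proof}

\begin{remark}
Since $r\le2/\lambda_2(L)$, we have $c_{\min}\ge\kappa\theta r/8$. Hence \eqref{cmin} implies \eqref{cond1} whenever $\kappa\ge24$. The conditions on the proximal weights are of different kinds and neither contains the other. Condition \eqref{cond2} involves only their sum, so all but one of them may be arbitrarily small, but it becomes more demanding as $c/c_0\to0$.
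\end{remark}

\begin{remark}\label{rem:restricted}
Theorem~\ref{thm:main} covers penalties for which $\bR\bF+c_0L$ is not restricted monotone. Take scalar actions, label the players so that $r_{12}=r$, and let $\theta_1=\sqrt{\theta^2-\mu^2}$. Consider
\[
F_1=\mu x_1+\theta_1x_2,\qquad F_2=\mu x_2-\theta_1x_1,\qquad F_i=\mu x_i\quad(i\ge3).
\]
Let $x^1=(1,1-t,0,\dots,0)$ and $x^2=(1+t,1,0,\dots,0)$, and extend harmonically to the other nodes. Then
\[
\bx^T\big(\bR\bF(\bx)+c_0L\bx\big)=2\mu-2\theta_1t+2c_0t^2/r .
\]
This is negative for some $t$ unless $c_0\ge(\theta^2-\mu^2)r/(4\mu)$. So the factor $\kappa$ in \eqref{cmin} cannot be removed by sharpening the restricted monotonicity estimate.
\end{remark}

\subsection{Convergence Rate Analysis}

The rate in Theorem~\ref{thm:main} is governed by $a=\sum_i\beta_i+4\bar c|E|$. Raising the penalty increases the second summand but relaxes \eqref{cond2}. Balancing the two effects gives the following. Recall that $\tau=|E|r$.

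\begin{corollary}\label{cor:rate}
Let Assumptions~\ref{as:convex}--\ref{as:graph} hold, and choose
\[
c_0=0,\qquad c=\theta r\max\big\{6,(\kappa^2/\tau)^{1/3}\big\},\qquad\beta_i=\frac{C\theta}N\big(\kappa+(\kappa\tau)^{2/3}\big).
\]
Then $\|\bx(k)-\one\otimes x^*\|^2\le C_0e^{-k/T}$, where $T=C'(\kappa^2+\kappa\tau+\kappa^{5/3}\tau^{2/3})$ and $C'$ is an absolute constant. If $\kappa\ge\tau^2$, then $T\le3C'\kappa^2$.
\end{corollary}

\begin{proof}
Condition \eqref{cond1} is immediate. Condition \eqref{cond2} holds because $(\kappa\theta r/c)^2\le(\kappa\tau)^{2/3}$. Also $c|E|\le\theta(6\tau+(\kappa\tau)^{2/3})$, so $Ca/\mu\le C'\kappa(\kappa+\tau+(\kappa\tau)^{2/3})$.
\end{proof}

\begin{remark}
With full information, projected gradient play with step-size $\mu/\theta^2$ contracts the squared error by $1-\kappa^{-2}$ per step. For $\kappa\ge\tau^2$, Algorithm~1 matches this up to an absolute constant in the exponent. We do not claim optimality among all distributed methods. For example, one can relay all actions across the graph before each step of an extragradient method, which takes a number of rounds of order $\kappa$ times the diameter to halve the error.
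\end{remark}

\section{Necessity of the Penalty Condition}

We now show that \eqref{cond1} can be improved only by a constant factor. The games below have scalar actions, $\Omega_i=[-1,1]$, and a pseudo-gradient that is $\mu$-strongly monotone and $\theta$-Lipschitz on all of $\R^N$. We call such games \emph{standard}. They satisfy all the assumptions of \citet{SSP19}. Note that if $\A=t\A_0$ for a fixed positive diagonal matrix $\A_0$, then every $\beta_i$ tends to infinity with $t$.

\begin{proposition}\label{prop:cycle}
Let $\kappa\ge25$, $c>0$, $c_0\ge0$, and let $\A_0$ be a positive diagonal matrix. Let $v_0,\dots,v_{N-1}$ be an $\A_0$-orthonormal basis with $Lv_l=\nu_l\A_0v_l$, where $\nu_0=0$ and the other eigenvalues are listed in any order. Suppose that $\sqrt{\nu_1},\dots,\sqrt{\nu_{N-1}}$ are linearly independent over $\mathbb Q$. Suppose also that, for some labelling of the players, $v:=v_1$ satisfies
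\begin{equation}\label{mode}
0<|v(2)|<\tfrac14|v(1)|,\qquad\bar c\,v^TLv<\tfrac2{15}\,\theta\,v(2)^2 .
\end{equation}
Then there are a standard game and an initial estimate such that, for $\A=t\A_0$ and every sufficiently large $t$, Algorithm~1 satisfies
\begin{equation}\label{osc}
\liminf_{k\to\infty}x^1_1(k)\le-\tfrac14,\qquad\limsup_{k\to\infty}x^1_1(k)\ge\tfrac14 .
\end{equation}
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{app:cycle}.

\medskip
For large $t$ the disagreement behaves like a lightly damped oscillator. In the mode $v$, the estimates of players 1 and 2 oscillate with different amplitudes, so these players sample $F$ in different regions. We choose $F$ so that together they supply the energy that the penalty removes.

\begin{theorem}\label{thm:lower}
Let $\kappa\ge25$, $c>0$ and $c_0\ge0$.
\begin{enumerate}
\item[(a)] Let $G_c$ be any connected graph and let $c+c_0\le\theta r/200$. Then there are a standard game, an initial estimate and a positive diagonal matrix $\A_0$ such that \eqref{osc} holds for $\A=t\A_0$ and all sufficiently large $t$. In particular, $(c,c_0)$ is not admissible.
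\item[(b)] If $G_c$ is a path, $N\ge32$ is a power of two, and $c+c_0\le\theta r/2000$, then the same holds with $\A_0=I$, that is, with equal step-sizes.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:cycle}. Note that \eqref{mode} does not depend on the normalization of $v$.

(a) Let $\A_0\succeq0$ be diagonal with $p\ge1$ positive entries. The proper principal submatrices of $L$ are positive definite. Eliminating the nodes of weight zero by a Schur complement shows that $\det(L-\nu\A_0)$ has degree $p$ in $\nu$, with a simple root at $0$ and $p-1$ positive roots. Call $\A_0$ \emph{good} if the square roots of these $p-1$ roots are linearly independent over $\mathbb Q$, and one of the roots has an eigenvector satisfying \eqref{mode}.

Label the players so that $r_{12}=r$, and start from $\A_0=\diag(1,\,4.1,\,0,\dots,0)$. Let $v(1)=4.1$ and $v(2)=-1$, and let $v$ be harmonic elsewhere. Both $Lv$ and $\A_0v$ are positive multiples of $e_1-e_2$, so $v$ is an eigenvector. By the equality case of \eqref{dirichlet},
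\[
\bar c\,v^TLv=26.01\,\bar c/r\le0.131\,\theta<\tfrac2{15}\theta .
\]
So this $\A_0$ is good.

Now let $\A_0$ be good with $i$-th entry zero, and consider $\A_0+ue_ie_i^T$ for $u\in(0,u_0)$ with $u_0$ small. The old roots are simple, so they continue analytically from $u=0$, and their eigenvectors vary continuously. Hence \eqref{mode} persists. There is one new root. It is analytic on $(0,u_0)$ and tends to $+\infty$ as $u\to0$, because the sum of all roots is a rational function of $u$ with a pole at $0$.

Each non-trivial rational combination of the square roots is therefore analytic on $(0,u_0)$, with a non-zero or infinite limit at $0$. So it has only countably many zeros. As there are countably many combinations, $\A_0+ue_ie_i^T$ is good for some $u>0$. Repeating this step yields a good matrix with positive diagonal.

(b) For the path, $\sqrt{\nu_l}=2\sin(l\pi/2N)$, $1\le l<N$. The number $z=e^{\ii\pi/2N}$ has degree $2N$ over $\mathbb Q$, and $\ii\sqrt{\nu_l}=z^l+z^{2N-l}$. This gives the linear independence.

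An eigenvector for $\nu_1$ has entries $\cos(\pi(i-\frac12)/N)$ along the path, and it satisfies $v^TLv=N\nu_1/2\le\pi^2/(2N)$. Its first entry exceeds $0.99$, its last entry is negative, and consecutive entries differ by less than $0.1$. So some entry lies in $[0.14,0.24]$, and we label that player 2. Since $r=N-1$,
\[
\bar c\,v^TLv\le\frac{\pi^2\theta}{4000}<\frac2{15}(0.14)^2\,\theta .
\]
Thus \eqref{mode} holds.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} together identify the critical penalty.

\begin{corollary}
On every connected graph and for every $\kappa\ge25$, the pair $(c,c_0)$ is admissible if $c+2c_0\ge6\theta r$, and is not admissible if $c+2c_0\le\theta r/200$.
\end{corollary}

\section{Conclusions}

Inexact ADMM for games, unlike ADMM for convex optimization, needs a penalty above a positive threshold. On every connected graph this threshold has the order of the Lipschitz constant of the game times the largest effective resistance. The extra penalty $c_0$ can be dropped, and the algorithm converges linearly under \eqref{cond1} and \eqref{cond2}.

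Several questions remain open. We have not determined the exact constant in the threshold, nor its behaviour for $\kappa<25$. For equal step-sizes we proved necessity only on a family of paths, and the threshold may be smaller on other graphs. We also do not know whether the last term in \eqref{cond2}, and with it the term $\kappa^{5/3}\tau^{2/3}$ in the rate, is needed.

\appendix

\section{Proofs of Lemmas \ref{lem:res}--\ref{lem:filter}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
(a) We have $\|X^i-Y\|^2=\sum_j\|X^i_j-X^j_j\|^2$. Apply \eqref{dirichlet} to each of the $n$ coordinates, viewed as a function on the nodes, and add the results. This gives $\|X^i-Y\|^2\le r\|X\|_L^2$. Averaging over $i$ gives the bound for $m(X)$. The same argument shows that $\|X^i-X^j\|\le\delta(X)$ for all $i,j$.

(b) The first inequality follows from $M\preceq\A$ and (a). For the second, $M\one=\A\one$ gives
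\[
a\|m(X)\|^2=(\one\otimes m(X))^TMX\le\sqrt a\,\|m(X)\|\,\|X\|_M .
\]

(c) Let $Z=[F(X^i)]_{i\in V}\in\R^{Nn}$. Then $\bR^TZ=\bF(X)$, and the Lipschitz bound on each edge gives $\delta(Z)\le\theta\delta(X)$. By (a) applied to $Z$, $\|F(X^i)-\bF(X)\|\le\theta\delta(X)$ for every $i$. Moreover,
\[
\sum_i\frac{\alpha_i}a\|X^i-m(X)\|^2=\frac12\sum_{i,j}\frac{\alpha_i\alpha_j}{a^2}\|X^i-X^j\|^2\le\frac12\delta(X)^2 .
\]
So $\|F(X^i)-F(m(X))\|\le\theta\delta(X)/\sqrt2$ for some $i$. The claim follows from $1+1/\sqrt2<1.71$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diss}]
As is usual for damped oscillators, we combine an energy with a small cross term. Let
\[
H:=\tfrac12\|X\|_M^2+\tfrac c2\|Q\|_L^2,\qquad W:=Q^TMX .
\]
Multiply the first equation in \eqref{lin} by $X^T$. By \eqref{polar}, $LX=L\Delta Q$ and $(\frac c2+c_0)\|X\|_L^2=\gamma D^2$,
\begin{equation}\label{energy}
\Delta H+\tfrac12\|\Delta X\|_M^2+\gamma D^2+Y^TU=X^Tf .
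\end{equation}
The second equation in \eqref{lin} implies $\bR^TQ=0$. Therefore $U$ drops out of
\begin{align}
\Delta W&=Q^TM\Delta X+(\Delta Q)^TMX(k-1)\notag\\
&=-c\|Q\|_L^2-c_0Q^TLX+Q^Tf+(X-\one\otimes Y)^TMX(k-1)\notag\\
&\le-\frac c2\|Q\|_L^2+\frac{c_0^2}{2cr}D^2+Q^Tf+aD\big(D(k-1)+\|Y(k-1)\|\big).\label{cross}
\end{align}
The last step uses Young's inequality and Lemma~\ref{lem:res}(b).

Since $\bR^TQ=0$, Lemma~\ref{lem:res}(b) gives $\|Q\|_M\le\sqrt{ar}\,\|Q\|_L$, and so $|W|\le\sqrt{ar/c}\,H$. By \eqref{par1}, $s^2ar/c=\eta^2\theta^2r/(ac)\le\eta^7$. Hence $0\le H+sW\le2H$, and \eqref{shift} gives
\[
\WS[\Delta(H+sW)]\ge-3\sigma\WS[H].
\]
Because $M\succ0$, the bound on $\|Q\|_M$ also shows that $H$ dominates a fixed positive multiple of $\|X\|^2+\|Q\|^2$. Thus $(X+sQ)^Tf\le\sigma H+C_0\|f\|^2$. Next, $c_0\le\gamma r$ and \eqref{par1} give $sc_0^2/(2cr)\le\eta\gamma$. Lemma~\ref{lem:res}(b) gives $\|\Delta X\|_M^2\ge a\|\Delta m(X)\|^2$.

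Add $s$ times \eqref{cross} to \eqref{energy} and apply $\WS$. With these bounds and $sa=\eta\theta$,
\begin{multline*}
\gamma\wn D^2+\frac a2\wn{\Delta m(X)}^2+\frac{sc}2\wn Q_L^2+\WS[Y^TU]\\
\le\eta\gamma\wn D^2+2\eta\theta\wn D\big(\wn D+\wn Y\big)+4\sigma\WS[H]+C_0 .
\end{multline*}
Finally, $H\le a(D^2+\|Y\|^2)+\frac c2\|Q\|_L^2$ by Lemma~\ref{lem:res}(b), so
\[
4\sigma\WS[H]\le\frac{\eta\mu}2\big(\wn D^2+\wn Y^2\big)+\frac{sc}4\wn Q_L^2 .
\]
Since $\mu\le\theta\le\gamma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Since $1-h\le\rho$, \eqref{shift} shows that every scalar sequence $B\ge0$ satisfies
\begin{equation}\label{pos}
\WS\big[B-(1-h)B(\cdot-1)\big]\ge0 .
\end{equation}
For (a), apply \eqref{pos} to $B=\|\hat p\|^2$ and use the identity
\[
\|\hat p(k)\|^2-(1-h)\|\hat p(k-1)\|^2=h\|p(k)\|^2-h(1-h)\|\tilde p(k)\|^2 .
\]
For (b), let $B:=\widehat{p^Tu}-\hat p^T\hat u$. The weights $\pi_j=h(1-h)^{k-j}$, $-\infty<j\le k$, add up to one. Hence
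\[
B(k)=\frac12\sum_{j,l\le k}\pi_j\pi_l\,(p(j)-p(l))^T(u(j)-u(l))\ge0 .
\]
Expanding \eqref{filter} gives $B(k)-(1-h)B(k-1)=h(1-h)\,\tilde p(k)^T\tilde u(k)$. Now apply \eqref{pos}.
\end{proof}

\section{Proof of Proposition \ref{prop:cycle}}\label{app:cycle}

Multiplying $F$, $c$, $c_0$ and all $\beta_i$ by one positive number does not change $\bx(k)$. So we may assume $\theta=7.5$ and $\mu\le0.3$. Put
\[
\varrho_j:=v(j)/v(1),\qquad\chi_j:=\bar c\,\nu_1/v(j)^2,\qquad j=1,2 .
\]
Since $\nu_1=v^TLv$, condition \eqref{mode} gives $0<|\varrho_2|<\frac14$, $\chi_2<1$ and $\chi_1<\frac1{16}$. In this appendix, constants in $O(\cdot)$ may depend on everything except $t$, $k$ and the radius $\epsilon$ of Step~4.

\medskip\noindent\emph{Step 1: the game.}
Let $\varphi_1,\varphi_2:\R\to\R$ be the odd, continuous, piecewise linear functions with slopes
\[
(\varphi_1'(u),\varphi_2'(u))=
\begin{cases}
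(1,-\tfrac12),&|u|<\tfrac14,\\
(-1,\,2),&\tfrac14<|u|<\tfrac{\sqrt3}2,\\
(3,\,2),&|u|>\tfrac{\sqrt3}2 .
\end{cases}
\]
With $\avg$ the mean over $\vartheta\in[0,2\pi]$, define
\[
p_j:=\avg\varphi_j'(\varrho_j\cos\vartheta),\qquad\ell_j:=2\avg\big[\varphi_j'(\varrho_j\cos\vartheta)\sin^2\vartheta\big].
\]
Then $p_2=\ell_2=-\frac12$, and direct integration gives
\[
p_1=\frac13+\frac4\pi\arcsin\frac14=0.655\ldots,\qquad
\ell_1=p_1-\frac{8\sqrt3-\sqrt{15}}{4\pi}=-0.139\ldots
\]
Integration by parts shows that
\begin{equation}\label{df}
\avg\big[e^{-\ii\vartheta}\varphi_j(\varrho_j\cos\vartheta)\big]=\varrho_j\ell_j/2 .
\end{equation}
The numbers $\zeta_j:=-2\ell_j-\chi_j$ lie in $[0,1]$. Define
\begin{align*}
F_1(x)&=2(x_1+x_2)+\varphi_1(x_1-x_2)+\zeta_1x_1,\\
F_2(x)&=2(x_1+x_2)-\varphi_2(x_1-x_2)+\zeta_2x_2,
\end{align*}
and $F_i(x)=x_i$ for $i\ge3$. Where the slopes of $(\varphi_1,\varphi_2)$ are $u=(u_1,u_2)$, the Jacobian of $(F_1,F_2)$ is
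\[
\Gamma(u):=\begin{bmatrix}2+u_1+\zeta_1&2-u_1\\2-u_2&2+u_2+\zeta_2\end{bmatrix}.
\]
So the Jacobian is always $\diag(\zeta_1,\zeta_2)$ plus one of
\[
\begin{bmatrix}3&1\\2.5&1.5\end{bmatrix},\qquad\begin{bmatrix}1&3\\0&4\end{bmatrix},\qquad\begin{bmatrix}5&-1\\0&4\end{bmatrix}.
\]
Each of these has symmetric part $\succeq0.3I$ and Frobenius norm at most $6.5$. Hence $F$ is $0.3$-strongly monotone and $7.5$-Lipschitz. It is the pseudo-gradient of the costs $J_i(x)=\int_0^{x_i}F_i(u,x_{-i})\,du$, which are convex in $x_i$. This is a standard game with $x^*=0$.

\medskip\noindent\emph{Step 2: slowly varying amplitudes.}
We study the iteration without projections, and check in Step~4 that they are never active. All estimates of the actions $3,\dots,N$ start at zero and remain zero, so we regard $x^i(k)$ as a vector in $\R^2$. Write
\[
x^i(k)=\sum_lv_l(i)\,d_l(k),\qquad S_l(k):=\sum_{k'=0}^kd_l(k'),\qquad\varepsilon:=1/t .
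\]
Multiplying \eqref{raw} by $v_l^T$ gives
\[
d_l(k+1)=d_l(k)-\varepsilon c\nu_lS_l(k)-\varepsilon G_l(k),\qquad
G_{l,j}(k):=\bar c\,\nu_ld_{l,j}(k)+v_l(j)F_j(x^j(k)).
\]
For small $\varepsilon$ define $\omega_l\in[0,\pi)$ by $2-2\cos\omega_l=\varepsilon c\nu_l$. Then $\omega_l=\sqrt{\varepsilon c\nu_l}\,(1+O(\varepsilon))$. Put $z_l=e^{\ii\omega_l}$ and
\[
b_l(k):=z_l^{-k}\big(d_l(k)+(z_l-1)S_l(k)\big),\qquad b=(b_0,\dots,b_{N-1})\in\R^2\times(\mathbb C^2)^{N-1}.
\]
Using $(z_l-1)^2=-\varepsilon c\nu_lz_l$, we find
\[
b_l(k+1)=b_l(k)-\varepsilon z_l^{-k}G_l(k),\qquad
d_l(k)=\re\big(z_l^kb_l(k)\big)+\tan(\omega_l/2)\,\im\big(z_l^kb_l(k)\big).
\]
Consequently
\begin{equation}\label{slow}
b(k+1)=b(k)+\varepsilon\,\Phi(b(k),k\omega)+O\big(\varepsilon^{3/2}\|b(k)\|\big).
\end{equation}
Here, for angles $\vartheta_1,\dots,\vartheta_{N-1}$ and $\vartheta_0:=0$,
\begin{gather*}
X^j(b,\vartheta):=\sum_lv_l(j)\re(b_le^{\ii\vartheta_l}),\\
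\Phi_{l,j}(b,\vartheta):=-e^{-\ii\vartheta_l}\Big[\bar c\,\nu_l\re(b_{l,j}e^{\ii\vartheta_l})+v_l(j)F_j\big(X^j(b,\vartheta)\big)\Big].
\end{gather*}
Let $\bar\Phi(b)$ be the mean of $\Phi(b,\cdot)$ over the torus of angles.

\medskip\noindent\emph{Step 3: a stable circle of the averaged system $\dot b=\bar\Phi(b)$.}
Let $b^*_1=(1,-1)/(2v(1))$ and $b^*_l=0$ for $l\ne1$. Then $X^j(b^*,\vartheta)=\frac12\varrho_j\cos\vartheta_1\,(1,-1)$. We have $\bar\Phi_0(b^*)=0$ because $F$ is odd, and $\bar\Phi_l(b^*)=0$ for $l\ge2$ by averaging over $\vartheta_l$. By \eqref{df},
\[
\bar\Phi_{1,j}(b^*)=-\tfrac12v(j)^2\,(\chi_j+\zeta_j+2\ell_j)\,b^*_{1,j}=0 .
\]
The field $\bar\Phi$ commutes with the rotations $b_1\mapsto e^{\ii\phi}b_1$. So the orbit $\mathcal C$ of $b^*$ under these rotations is a circle of equilibria.

For $b$ near $\mathcal C$, the difference $X^j_1-X^j_2$ is a constant plus a non-zero sinusoid in $\vartheta_1$. It therefore meets the kinks of $\varphi_j$ on a null set of angles. By dominated convergence, $\bar\Phi$ is $C^1$ near $\mathcal C$.

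At $b^*$ the slopes $\varphi_j'(\varrho_j\cos\vartheta_1)$ depend on $\vartheta_1$ alone, and are even and $\pi$-periodic. Hence the cross terms between different modes, and between real and imaginary parts, average to zero. With $\Lambda_l:=\diag(v_l(1)^2,v_l(2)^2)$, the derivative of $\bar\Phi$ at $b^*$ is block diagonal with the following $2\times2$ blocks:
\begin{align*}
b_0:&\quad-\Lambda_0\Gamma(p),\\
\re b_l,\ \im b_l\ \ (l\ge2):&\quad-\tfrac12\big(\bar c\,\nu_lI+\Lambda_l\Gamma(p)\big),\\
\im b_1:&\quad-\tfrac12\Lambda_1\big(\diag(\chi_j)+\Gamma(\ell)\big)=-\tfrac12\Lambda_1\begin{bmatrix}2-\ell_1&2-\ell_1\\5/2&5/2\end{bmatrix},\\
\re b_1:&\quad-\tfrac12\Lambda_1\big(\diag(\chi_j)+\Gamma(2p-\ell)\big)=-\tfrac12\Lambda_1\begin{bmatrix}2+2p_1-3\ell_1&2-2p_1+\ell_1\\5/2&5/2\end{bmatrix}.
\end{align*}
The matrix $\Gamma(p)$ has positive diagonal and $\det\Gamma(p)\ge4(p_1+p_2)>0$. So each $\Lambda_l\Gamma(p)$ has non-negative trace and determinant, and both are positive for $l=0$. The blocks in the first two lines are therefore Hurwitz. The third block has one negative eigenvalue and a simple eigenvalue $0$, whose eigenvector $(1,-1)$ is tangent to $\mathcal C$. The matrix in brackets in the last line has positive diagonal and determinant $10(p_1-\ell_1)>0$, so the last block is Hurwitz too.

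Near $\mathcal C$ we may factor out the rotations by fixing the argument of $b_{1,1}$. In the reduced system $\mathcal C$ becomes an equilibrium with a Hurwitz linearization. Hence $\mathcal C$ is locally exponentially stable.

\medskip\noindent\emph{Step 4: return to the iteration.}
Fix $T>0$. As $\varepsilon\to0$, a solution of \eqref{slow} started at any index $k_0$ satisfies
\begin{equation}\label{track}
\max_{0\le k\le T/\varepsilon}\|b(k_0+k)-\bar b(\varepsilon k)\|\to0,
\end{equation}
where $\bar b$ solves the averaged system with $\bar b(0)=b(k_0)$. The convergence is uniform in $k_0$ and in $b(k_0)$ from a bounded set.

This is the first-order averaging argument, which we recall. The map $\Phi$ is globally Lipschitz in $b$, so both solutions stay bounded on this interval. Split the indices into blocks of length $\lfloor B/\sqrt\varepsilon\rfloor$. On one block $b$ changes by $O(B\sqrt\varepsilon)$. For frozen $b$, the mean of $\Phi(b,k\omega)$ over the block is, up to $o(1)$, its mean over a segment of duration $B$ of the linear flow with frequencies $\sqrt{c\nu_l}$. These frequencies are rationally independent. By the Kronecker--Weyl theorem, that mean tends to $\bar\Phi(b)$ as $B\to\infty$, uniformly in the initial angles and in bounded $b$. Let $\varepsilon\to0$ and then $B\to\infty$. The partial sums of $\varepsilon[\Phi(b(k),k\omega)-\bar\Phi(b(k))]$ then tend to zero uniformly, and Gronwall's inequality gives \eqref{track}.

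Now fix a small $\epsilon>0$. By Step~3 there are $\epsilon'>0$ and $T>0$ such that averaged solutions starting within $\epsilon'$ of $\mathcal C$ stay within $\epsilon/2$ of $\mathcal C$, and are within $\epsilon'/2$ of $\mathcal C$ at time $T$.

Start Algorithm~1 from $x^i(0)=v(i)b_1^*$ and $w^i(0)=0$. Then $b_1(0)=z_1b_1^*$ and the other amplitudes vanish, so $b(0)\in\mathcal C$. Apply \eqref{track} on consecutive intervals of length $\lfloor T/\varepsilon\rfloor$. By induction, for all sufficiently small $\varepsilon$, the point $b(k)$ is within $\epsilon'$ of $\mathcal C$ at the end of each interval, and within $\epsilon$ of $\mathcal C$ for every $k$. Therefore
\[
x^j_j(k)=\tfrac12(-1)^{j-1}\varrho_j\cos\big(k\omega_1+\phi(k)\big)+O(\epsilon+\sqrt\varepsilon),\qquad j=1,2,
\]
where $\phi(k)$ is the argument of $v(1)b_{1,1}(k)$. For small $\epsilon$ and $\varepsilon$ both actions lie in $[-1,1]$, so the projections are never active.

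Finally, $\phi$ changes by $O(\varepsilon)$ per step, whereas $\omega_1$ has order $\sqrt\varepsilon$. So $k\omega_1+\phi(k)$ increases to infinity in steps of size $O(\sqrt\varepsilon)$. Since $\varrho_1=1$, this proves \eqref{osc}. \hfill$\square$

\end{document}
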